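\documentclass[12pt]{amsart}
\usepackage{amssymb}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}{Claim}[thm]
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{question}[thm]{Question}

\newcommand{\restr}{\restriction}
\newcommand{\sub}{\subseteq}
\newcommand{\mbb}{\mathbb}
\newcommand{\PP}{\mbb{P}}
\newcommand{\QQ}{\mbb{Q}}
\newcommand{\RR}{\mbb{R}}
\newcommand{\MA}{{\rm MA}}
\newcommand{\MM}{{\rm MM}}
\newcommand{\PFA}{{\rm PFA}}
\newcommand{\BMM}{{\rm BMM}}
\newcommand{\AP}{{\rm AP}}
\newcommand{\cf}{{\rm cf}}
\newcommand{\Ht}{{\rm H}_\theta}
\newcommand{\GSC}{\Gamma_\Sigma}
\renewcommand{\thesubsection}{\alph{subsection}}

\begin{document}

\title[The indestructible fragment of MM]{The indestructible fragment of
  Martin's Maximum}
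\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  K\"onig proved that strongly $(\omega_1+1)$-game-closed forcings
  preserve Martin's Maximum for $\Sigma$-collapsing posets. We determine
  how much of $\MM$ these forcings preserve. A covering property defines
  classes $\Gamma_\lambda$, each containing K\"onig's class, such that
  $\MM(\Gamma_\lambda)$ is preserved by all strongly
  $(\omega_1+1)$-game-closed forcings of size at most $\lambda$. We show
  that both the class and the bound on the size are optimal. In the
  presence of Woodin cardinals we also identify exactly the fragments of
  $\MM$ that are compatible with $\AP_{\aleph_1}$ and with
  $\AP_{\aleph_\omega}$.
\end{abstract}

\maketitle

\section{Introduction}

A forcing can destroy Martin's Maximum without adding a single
$\omega_1$-sequence. The standard example is the forcing for the
approachability property $\AP_{\aleph_1}$, which is even strongly
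$(\omega_1+1)$-game-closed. K\"onig \cite{K} showed that the damage done
by such forcings is limited: they all preserve $\MM(\GSC)$, the forcing
axiom for those stationary set preserving posets that consist of an
$\aleph_1$-distributive step followed by a step of size $\aleph_1$. His
explanation was that a collapse without new countable sequences produces
enumerations whose initial segments lie in the ground model. We will see
that a property of such enumerations is all that matters, and that once it
is formulated correctly it is necessary as well as sufficient. The
factorization of the poset plays no role, and the poset may add reals or
change cofinalities to $\omega$.

In Section \ref{sec:cov} we define the class $\Gamma_\lambda$ of
stationary set preserving posets with the {\em approachable covering
  property at $\lambda$}. Writing $\Gamma_\infty$ for the intersection of
these classes, we have
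$$\MM=\MM(\Gamma_{\aleph_1})\Rightarrow\MM(\Gamma_{\aleph_2})\Rightarrow
\MM(\Gamma_{\aleph_3})\Rightarrow\cdots\Rightarrow\MM(\Gamma_\infty)
\Rightarrow\MM(\GSC).$$
Section \ref{sec:ind} proves that strongly $(\omega_1+1)$-game-closed
forcings of size at most $\lambda$ preserve $\MM(\Gamma_\lambda)$, and
that those of arbitrary size preserve $\MM(\Gamma_\infty)$ (Theorem
\ref{pres}). K\"onig's theorem comes out of the same argument. The main
result is that the class cannot be enlarged (Theorem \ref{exact}). If
$\lambda^{\aleph_1}=\lambda$, there is one such forcing of size $\lambda$
after which $\Gamma_\lambda$ consists {\em precisely} of the posets whose
forcing axiom holds below every condition and with every ccc poset
appended. If there are enough Woodin cardinals, then in the same model the
forcing axiom holds for a poset if and only if some member of
$\Gamma_\lambda$ adds a generic filter for it. We go on to find the
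largest fragment of $\MM$ compatible with $\AP_\kappa$ for singular
$\kappa$ of countable cofinality. Section \ref{sec:Kurepa} shows that the
bound on the size cannot be raised to $\lambda^+$, and that no
$\MM(\Gamma_\lambda)$ follows from $\BMM+\MM(\GSC)$, the theory obtained
for these extensions in \cite{K}.

Preservation of the full axioms needs stronger closure. Larson \cite{L00}
showed that $\omega_2$-directed-closed forcings preserve $\MM$. K\"onig
and Yoshinobu \cite{KY04} showed that $\omega_2$-closed forcings preserve
$\PFA$, and Yoshinobu \cite{Y13,Y17} extended this to forcings that have
winning strategies with limited memory. Cox \cite{Cox} isolated the
lifting argument common to such proofs, and our Theorem \ref{transfer}
follows that pattern. The covering property is modelled on the internally
approachable structures of \cite{FMS}, and the idea of running a strategy
along an approachable sequence goes back to \cite{Y03}. For the converse
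we combine the proof that $\PFA$ refutes $\AP_{\aleph_1}$, which is due to
Foreman and to Todorcevic and appears in \cite{KY04}, with Woodin's
connection between forcing axioms and the stationary tower (see
\cite{Viale}). The counterexamples in Section \ref{sec:Kurepa} are the
trees of \cite{KY12}.

We assume familiarity with forcing axioms at the level of \cite{FMS}. The
rest of this introduction fixes notation and collects the standard tools.

\begin{definition}
  $\MA(\QQ)$ says that any $\aleph_1$ dense subsets of $\QQ$ are met by a
  filter. A poset is {\em ssp} if it preserves stationary subsets of
  $\omega_1$. For a class $\Gamma$ of ssp posets, $\MM(\Gamma)$ says that
  $\MA(\QQ)$ holds for all $\QQ\in\Gamma$, and $\PFA(\Gamma)$ says this
  for the proper $\QQ\in\Gamma$. The class $\GSC$ consists of the ssp
  posets $\QQ_0*\dot\QQ_1$ such that $\QQ_0$ adds no countable sequences
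  of ordinals and forces $|\dot\QQ_1|\leq\aleph_1$. We say that $\mbb{S}$
  {\em absorbs} $\QQ$ if $\mbb{S}$ forces that there is a filter on $\QQ$
  which is generic over the ground model.
\end{definition}

We will use two facts from \cite{FMS}. If $\MA(\QQ\restr q)$ holds for all
$q\in\QQ$, then $\QQ$ is ssp. And $\MM$ implies $\nu^{\aleph_1}=\nu$ for
all regular $\nu\geq\aleph_2$.

\begin{definition}
  Let $a=\langle a_\alpha\rangle$ be a sequence of sets. A limit ordinal
  $\gamma<\kappa^+$ is {\em approachable with respect to $a$} if there is
  a cofinal $B\sub\gamma$ of order type at most $\kappa$ such that
  $B\cap\beta\in\{a_\alpha:\alpha<\gamma\}$ for all $\beta<\gamma$. The
  principle $\AP_\kappa$ says that there are a sequence $\langle
  a_\alpha:\alpha<\kappa^+\rangle$ of bounded subsets of $\kappa^+$ and a
  club $C\sub\kappa^+$ of ordinals approachable with respect to it.
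\end{definition}

Up to taking closures of the sets involved, this is the definition used in
\cite{K}. Fix once and for all an injection $(\xi,\eta)\mapsto[\xi,\eta]$
of $\omega_1\times\omega_1$ into $\omega_1$ with $[\xi,\eta]>\xi,\eta$.

\begin{lemma}\label{pull}
  Assume $\MA(\mbb{S})$.
  \begin{enumerate}
  \item If $\dot z$ is an $\mbb{S}$-name for a function from $\omega_1^V$
    into $V$, then $V$ contains a function $z$ on $\omega_1$ such that for
    each finite $F\sub\omega_1$ some condition forces $\dot z\restr
    F=z\restr F$.
  \item If $\mbb{S}$ absorbs $\QQ$, then $\MA(\QQ)$ holds.
  \end{enumerate}
\end{lemma}
\begin{proof}
  For (1), take a filter that decides every $\dot z(\xi)$. For (2), let
  $D_\zeta\;(\zeta<\omega_1)$ be dense in $\QQ$. In $V^{\mbb{S}}$ choose
  $q_\zeta\in D_\zeta$ from the generic filter on $\QQ$ so that
  $q_{[\xi,\eta]}\leq q_\xi,q_\eta$. By (1) there is such a sequence in
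  $V$, and it generates a filter.
\end{proof}

We refer to (1) as {\em pulling back} $\dot z$. It preserves every
requirement that is a statement of $V$ about finitely many values.

Call $M\prec\Ht$ an {\em $\aleph_1$-model} if $|M|=\aleph_1$ and
$\omega_1\sub M$. Then $M\cap\omega_2$ is an ordinal. A filter on $\QQ\cap
M$ is {\em $M$-generic} if it meets $D\cap M$ for each dense $D\sub\QQ$ in
$M$. The next lemma is due to Woodin \cite[proof of Theorem 2.53]{W}; see
also \cite{Viale}.

\begin{lemma}\label{models}
  If $\MA(\QQ)$ holds and $\theta>\omega_2$ is regular with
  $\mathcal{P}(\QQ)\in\Ht$, then stationarily many $\aleph_1$-models
  $M\prec\Ht$ have an $M$-generic filter for $\QQ$.\hfill\qed
\end{lemma}

\begin{lemma}\label{tower}
  Let $\delta$ be a Woodin cardinal, $\theta$ regular with
  $\omega_2<\theta<\delta$, and $S$ a stationary set of $\aleph_1$-models
  $M\prec\Ht$. Let $\mbb{T}_S$ be the full stationary tower of height
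  $\delta$ below $S$, and let $K\sub\mbb{T}_S$ be generic. Then $V[K]$ has
  an elementary embedding $j:V\to N$, where $N$ is transitive and closed
  under $\omega_1$-sequences in $V[K]$, such that $j''\Ht\in j(S)$.
  Moreover $j\restr\omega_2^V$ is the identity, and $\mbb{T}_S$ is ssp.
\end{lemma}
\begin{proof}
  The existence of $j$ is Woodin's theorem \cite[Chapter 2]{L04}. Since
  $j''\Ht$ is an $\aleph_1$-model in $N$, the set $j''\omega_2=j''\Ht\cap
  j(\omega_2)$ is an ordinal, so $j$ fixes all ordinals below
  $\omega_2^V$. If $E\sub\omega_1$ is stationary in $V$, then $E=j(E)$ is
  stationary in $N$, and by closure also in $V[K]$.
\end{proof}

\section{Closure and covering properties}\label{sec:cov}

We begin with the forcings that we want to pass through.

\begin{definition}
  Consider the following game on a poset $\PP$. In each round $\xi<\kappa$
  Empty plays a condition below all previous moves, and Nonempty answers
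  with an extension of it. Nonempty wins if at every limit stage
  $\leq\kappa$ the moves made so far have a lower bound. $\PP$ is {\em
    strongly $(\kappa+1)$-game-closed} if Nonempty has a winning strategy
  $\sigma$. A sequence of rounds in which Nonempty obeys $\sigma$ is a
  {\em $\sigma$-play}.
\end{definition}

Such a poset adds no $\kappa$-sequences of ground model objects, since
Empty can decide one term in each round. For $\kappa\geq\omega_1$ it is
also proper. We do not assume that posets are separative, so we note the
following.

\begin{lemma}\label{bounds}
  Let $\PP$ be strongly $(\omega_1+1)$-game-closed and $G\sub\PP$ generic.
  In $V[G]$, every $x\sub G$ of size at most $\aleph_1$ has a lower bound
  in $G$.
\end{lemma}
\begin{proof}
  The set $x$ lies in $V$ and has size at most $\aleph_1$ there. Suppose
  $p\Vdash x\sub\dot G$. Each extension of $p$ is compatible with each
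  member of $x$, so Empty can start below $p$ and move below the $\xi$th
  member of $x$ in round $\xi$. If Nonempty follows a winning strategy,
  the play has a lower bound, and this bound is below $p$ and all of $x$.
  Now use genericity.
\end{proof}

Our test forcing is that of \cite{Y03} with a collapse built in.

\begin{definition}
  Let $\lambda>\kappa\geq\omega_1$ be cardinals. A condition of
  $\mbb{A}_{\kappa,\lambda}$ is a pair $p=(a^p,c^p)$ such that
  \begin{enumerate}
  \item $a^p$ is a sequence, of length ${\rm ht}(p)<\kappa^+$, of subsets
    of $\lambda$ of size at most $\kappa$,
  \item $c^p$ is a closed set of ordinals with maximum ${\rm ht}(p)$,
  \item every limit ordinal in $c^p$ is approachable with respect to
    $a^p$.
  \end{enumerate}
  The order is end-extension in both coordinates.
\end{definition}

\begin{lemma}\label{A}
  $\mbb{A}_{\kappa,\lambda}$ is strongly $(\kappa+1)$-game-closed, has
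  size $\lambda^\kappa$, and forces $\AP_\kappa$ and $|\lambda|=\kappa^+$.
\end{lemma}
\begin{proof}
  When Empty plays $p_\xi$, let Nonempty append the set $\{{\rm
    ht}(p_\eta):\eta<\xi\}$ to the first coordinate and ${\rm
    ht}(p_\xi)+1$ to the second. At a limit stage $\nu\leq\kappa$ the set
  $\{{\rm ht}(p_\xi):\xi<\nu\}$ shows that its supremum is approachable.
  So the union of the moves, with this supremum added to the second
  coordinate, is a condition. Any condition can be extended by appending
  an arbitrary sequence of nonzero successor length below $\kappa^+$.
  Hence the generic sequence has length $\kappa^+$ and lists all subsets
  of $\lambda$ of size at most $\kappa$, and the union of the $c^p$ is
  club in $\kappa^+$. Replacing the terms that are not subsets of
  $\kappa^+$ by $\emptyset$ gives a witness to $\AP_\kappa$.
\end{proof}

Now we come to the posets whose forcing axiom will survive.

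\begin{definition}\label{def-cov}
  Let $W$ be a forcing extension of $V$ with the same $\omega_1$. An {\em
    approach over $V$} is a sequence $\langle
  x_\alpha:\alpha<\gamma\rangle\in W$ of sets of ordinals such that
  \begin{enumerate}
  \item $\gamma$ is $\omega$ or $\omega_1$,
  \item $\langle x_\alpha:\alpha<\beta\rangle\in V$ for all
    $\beta<\gamma$,
  \item each $x_\alpha$ has size at most $\aleph_1$ in $V$.
  \end{enumerate}
  It {\em covers} $X$ if $X\sub\bigcup_{\alpha<\gamma}x_\alpha$. A poset
  has the {\em approachable covering property at} an ordinal $\lambda$ if
  it forces that each $X\sub\lambda$ of size at most $\aleph_1$ is covered
  by an approach over the ground model. Let $\Gamma_\lambda$ be the class
  of ssp posets with this property, and
  $\Gamma_\infty=\bigcap_\lambda\Gamma_\lambda$.
\end{definition}

The class $\Gamma_\lambda$ depends only on $|\lambda|$ and shrinks as
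$\lambda$ grows. Every ssp poset is in $\Gamma_{\aleph_1}$.

\begin{lemma}\label{class}\hfill
  \begin{enumerate}
  \item $\GSC\sub\Gamma_\infty$.
  \item ${\rm Col}(\omega_1,\lambda)*\dot\RR\in\Gamma_\lambda$ whenever
    $\dot\RR$ is forced to be ssp.
  \item An ssp poset is in $\Gamma_{\aleph_2}$ if and only if it forces
    that either $\cf(\omega_2^V)\neq\omega_1$, or $\omega_2^V$ has a
    cofinal subset of order type $\omega_1$ whose proper initial segments
    are in $V$.
  \item If $\QQ\in\Gamma_\lambda$, $q\in\QQ$ and $\dot\RR$ is forced to be
    ccc, then $(\QQ\restr q)*\dot\RR\in\Gamma_\lambda$.
  \item If $\PP$ adds no $\omega_1$-sequences of ordinals and forces
    $\dot\QQ\in\Gamma_\lambda$, then $\PP*\dot\QQ\in\Gamma_\lambda$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  For (1) and (4), recall that a set of $\aleph_1$ ordinals added by an
  $\aleph_2$-cc forcing is contained in an old set of size $\aleph_1$.
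  This gives (4). It also reduces (1) to sets
  $\{y_\alpha:\alpha<\omega_1\}\in V^{\QQ_0}$, and for these
  $\langle\{y_\alpha\}:\alpha<\omega_1\rangle$ is an approach. In (2) the
  generic collapse gives in the same way an approach that covers
  $\lambda$.

  For (3), a bounded subset of $\omega_2^V$ is covered by a constant
  approach, which settles the case $\cf(\omega_2^V)>\omega_1$. A cofinal
  sequence of length $\omega$, or one of length $\omega_1$ with initial
  segments in $V$, is itself an approach covering $\omega_2^V$.
  Conversely, let $\cf(\omega_2^V)=\omega_1$ and let $\langle
  x_\alpha:\alpha<\gamma\rangle$ cover a cofinal subset of $\omega_2^V$.
  The ordinals $\sup(\omega_2^V\cap\bigcup_{\alpha<\beta}x_\alpha)$ for
  $\beta<\gamma$ are below $\omega_2^V$ and cofinal in it. So
  $\gamma=\omega_1$, and they form a set as required.

  In (5) the iteration is ssp. A proper initial segment of an approach
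  over $V^\PP$, together with enumerations of its terms, is coded by an
  $\omega_1$-sequence of ordinals. So every approach over $V^\PP$ is an
  approach over $V$.
\end{proof}

For instance, $\Gamma_{\aleph_2}$ contains every ssp poset that preserves
$\aleph_2$ and every ssp poset that begins with Namba forcing. The next
lemma connects the two halves of this section. In \cite{K} a play through
the generic filter is added by further forcing. Here we find one that is
already present.

\begin{lemma}\label{key}
  Let $\sigma$ witness that $\PP$ is strongly $(\omega_1+1)$-game-closed,
  where the conditions of $\PP$ are ordinals, and let $G\sub\PP$ be
  generic. Let $W$ be an $\omega_1$-preserving extension of $V[G]$ in
  which $X\sub G$ is covered by an approach over $V[G]$. Then $W$ has a
  $\sub$-chain of countable $\sigma$-plays, each belonging to $V$, such
  that every member of $X$ is above a move in one of them.
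\end{lemma}
\begin{proof}
  Work first in $V[G]$. Let $t$ be a countable $\sigma$-play with all
  moves in $G$, and let $x\sub\PP$ have size at most $\aleph_1$. By Lemma
  \ref{bounds} some $r\in G$ is below $G\cap x$ and all moves of $t$.
  Nonempty's answers to the continuations of $t$ by a move $p\leq r$ are
  dense below $r$, so one of them is in $G$. Choose such a round and let
  $F(t,x)$ be $t$ followed by it. This defines a function $F\in V[G]$.

  In $W$, let $\langle x_\alpha:\alpha<\gamma\rangle$ be an approach over
  $V[G]$ covering $X$. Put $t_0=\emptyset$ and
  $t_{\alpha+1}=F(t_\alpha,x_\alpha\cap\PP)$, and take unions at limits.
  For $\beta<\gamma$ the recursion up to $\beta$ uses only $F$ and
  $\langle x_\alpha:\alpha<\beta\rangle$. Hence $t_\beta$ is in $V[G]$,
  and being countable it is in $V$. So the recursion never breaks down.
  The last move of $t_{\alpha+1}$ is below $X\cap x_\alpha$, and therefore
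  $\{t_\alpha:\alpha<\gamma\}$ is the desired chain.
\end{proof}

\section{Indestructibility of forcing axioms}\label{sec:ind}

\subsection{Preservation}

The following theorem handles one poset at a time and needs no forcing
axiom beyond the instances that it mentions.

\begin{thm}\label{transfer}
  Let $\PP$ be strongly $(\omega_1+1)$-game-closed, $|\PP|\leq\lambda$,
  and $\Vdash_\PP\dot\QQ\in\Gamma_\lambda$. If $\MA((\PP\restr
  p)*\dot\QQ)$ holds for all $p\in\PP$, then $\Vdash_\PP\MA(\dot\QQ)$.
\end{thm}
\begin{proof}
  We may assume $\PP\sub\lambda$. Fix a winning strategy $\sigma$, a
  condition $p^*$, and names $\dot D_\zeta\;(\zeta<\omega_1)$ for dense
  subsets of $\dot\QQ$. We look for an extension of $p^*$ forcing that
  some filter meets all $\dot D_\zeta$.

  Let $G*H$ be generic for $(\PP\restr p^*)*\dot\QQ$. In $V[G][H]$ choose,
  by recursion on $\zeta<\omega_1$, $\PP$-names $\tau_\zeta\in V$ with
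  $\tau_\zeta[G]\in H$ and conditions $r_\zeta\in G$ such that
  \begin{enumerate}
  \item[(a)] $r_\zeta\leq p^*$ and $r_\zeta\Vdash\tau_\zeta\in\dot
    D_\zeta$,
  \item[(b)] if $\zeta=[\xi,\eta]$, then $r_\zeta\leq r_\xi,r_\eta$ and
    $r_\zeta\Vdash\tau_\zeta\leq\tau_\xi,\tau_\eta$.
  \end{enumerate}
  This is possible because $H$ is a generic filter and every true
  statement about $V[G]$ is forced by a member of $G$.

  \begin{claim}\label{enough}
    It suffices to find in $V$ a sequence
    $\langle\tau_\zeta,r_\zeta:\zeta<\omega_1\rangle$ satisfying {\rm (a)}
    and {\rm (b)} for which the $r_\zeta$ have a common lower bound.
  \end{claim}
  \begin{proof}
    The lower bound extends $p^*$ and forces that the $\tau_\zeta$ form a
    directed set meeting every $\dot D_\zeta$.
  \end{proof}

  Return to $V[G][H]$. As $\dot\QQ[G]\in\Gamma_\lambda$, the set
  $\{r_\zeta:\zeta<\omega_1\}$ is covered by an approach over $V[G]$.
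  Lemma \ref{key} then provides $t_\zeta\in V$ for $\zeta<\omega_1$ such
  that
  \begin{enumerate}
  \item[(c)] $t_\zeta$ is a countable $\sigma$-play with a move below
    $r_\zeta$,
  \item[(d)] $t_\xi\sub t_\eta$ or $t_\eta\sub t_\xi$ for all $\xi,\eta$.
  \end{enumerate}
  Each instance of (a)--(d) is a statement of $V$ about at most three of
  the triples $(\tau_\zeta,r_\zeta,t_\zeta)$. Since $G*H$ was arbitrary,
  we can pull back a name for this sequence by Lemma \ref{pull}, and we
  obtain a sequence in $V$ satisfying (a)--(d). The union of its $t_\zeta$
  is a $\sigma$-play of length at most $\omega_1$ in $V$. That play has a
  lower bound, which by (c) is below every $r_\zeta$. Claim \ref{enough}
  applies.
\end{proof}

\begin{thm}\label{pres}
  Let $\PP$ be strongly $(\omega_1+1)$-game-closed.
  \begin{enumerate}
  \item If $V\models\MM(\Gamma_\lambda)$ and $|\PP|\leq\lambda$, then
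    $V^\PP\models\MM(\Gamma_\lambda)$.
  \item If $V\models\MM(\Gamma_\infty)$, then
    $V^\PP\models\MM(\Gamma_\infty)$.
  \end{enumerate}
  Both statements also hold with $\PFA$ in place of $\MM$.
\end{thm}
\begin{proof}
  If $\dot\QQ$ is forced to be in $\Gamma_\lambda$ or in $\Gamma_\infty$,
  then each $(\PP\restr p)*\dot\QQ$ is in the same class by Lemma
  \ref{class}(5). It is proper if $\dot\QQ$ is forced to be proper. Now
  apply Theorem \ref{transfer}.
\end{proof}

K\"onig's theorem is another instance of Theorem \ref{transfer}. If
$\dot\QQ=\dot\QQ_0*\dot\QQ_1$ is forced to be in $\GSC$, then it is forced
to be in $\Gamma_\infty$, and $((\PP\restr p)*\dot\QQ_0)*\dot\QQ_1$ is in
$\GSC$. For later use we also record that Larson's argument \cite{L00}
works for our classes, with no bound on the size.

\begin{lemma}\label{directed}
  $\MM(\Gamma_\lambda)$ is preserved by all $\omega_2$-directed-closed
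  forcings.
\end{lemma}
\begin{proof}
  By Lemma \ref{class}(5) we can pull back the sequence satisfying (a) and
  (b) in the proof of Theorem \ref{transfer}. By (b) the resulting
  $r_\zeta$ form a directed set, so they have a lower bound.
\end{proof}

\subsection{Optimality}

We show next that $\AP_{\aleph_1}$ rules out every forcing axiom not
accounted for by $\Gamma_{\aleph_2}$. Say that the forcing axiom for $\QQ$
holds {\em stably} if $\MA((\QQ\restr q)*\dot\RR)$ holds for every
$q\in\QQ$ and every name $\dot\RR$ for a ccc poset. Under $\PFA$ or $\MM$
this is true of all posets in the respective class.

\begin{lemma}\label{AP}
  Assume $\AP_{\aleph_1}$ and let $\QQ$ be any poset.
  \begin{enumerate}
  \item If the forcing axiom for $\QQ$ holds stably, then
    $\QQ\in\Gamma_{\aleph_2}$.
  \item If $\MA(\QQ)$ holds and there is a Woodin cardinal above $|\QQ|$,
    then some member of $\Gamma_{\aleph_2}$ absorbs $\QQ$.
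  \end{enumerate}
\end{lemma}
\begin{proof}
  Let $a=\langle a_\alpha:\alpha<\omega_2\rangle$ and $C$ witness
  $\AP_{\aleph_1}$.

  (1) $\QQ$ is ssp because $\MA(\QQ\restr q)$ holds for all $q$. Suppose
  $\QQ\notin\Gamma_{\aleph_2}$. By Lemma \ref{class}(3), some $q$ forces
  that $\cf(\omega_2^V)=\omega_1$ and that no cofinal subset of order type
  $\omega_1$ has all its proper initial segments in $V$. In the extension
  by $\QQ\restr q$, fix an increasing continuous sequence
  $\langle\delta_i:i<\omega_1\rangle$ cofinal in $\omega_2^V$. Let
  $$T=\{(i,a_\alpha):i<\omega_1,\ \alpha<\omega_2^V,\ a_\alpha\mbox{ is a
    countable cofinal subset of }\delta_i\},$$
  and put $(i,x)<_T(k,y)$ if $i<k$ and $y\cap\delta_i=x$. This is a tree.
  It has no uncountable chain, since the union of the second coordinates
  of such a chain would be a cofinal set of the excluded kind. By
  \cite{BMR} there is a ccc poset $\dot\RR$ that adds a map
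  $f:T\to\omega$ which is injective on chains.

  Apply Lemma \ref{models} to $(\QQ\restr q)*\dot\RR$. We get an
  $\aleph_1$-model $M$ with an $M$-generic filter, such that $M$ contains
  $a$, $C$ and the names for the objects above. Let $\gamma=M\cap\omega_2$
  and note that $\gamma\in C$. The transitive collapse of $M$ sends
  $\omega_2$ to $\gamma$ and $a$ to $a\restr\gamma$. Evaluating the
  collapsed names, we obtain in $V$
  \begin{itemize}
  \item an increasing continuous sequence
    $\langle\bar\delta_i:i<\omega_1\rangle$ cofinal in $\gamma$, and
  \item a map into $\omega$, injective on chains, on the tree $\bar T$
    defined like $T$ from $a\restr\gamma$ and the $\bar\delta_i$.
  \end{itemize}
  Let $B$ witness that $\gamma$ is approachable. Its order type is
  $\omega_1$ because $\cf(\gamma)=\omega_1$. For club many $i$ the
  countable set $B\cap\bar\delta_i$ is cofinal in $\bar\delta_i$, and it
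  equals $a_\alpha$ for some $\alpha<\gamma$. The corresponding pairs
  $(i,B\cap\bar\delta_i)$ form an uncountable chain in $\bar T$, a
  contradiction.

  (2) We may assume that $\QQ$ has rank below the Woodin cardinal. Choose
  $\theta$ as in Lemma \ref{models}, also below the Woodin cardinal, and
  let $S$ be the stationary set given by that lemma. Let $K$ and $j:V\to
  N$ be as in Lemma \ref{tower}. Since $j''\Ht\in j(S)$, there is a
  $j''\Ht$-generic filter for $j(\QQ)$ in $N$. Its preimage under $j$ is
  generic for $\QQ$ over $V$. So $\mbb{T}_S$ absorbs $\QQ$, and we know
  that it is ssp.

  Let $\gamma=\omega_2^V$. This ordinal has size $\aleph_1$ in $N$, so
  $\gamma<j(\omega_2)$. As $j(C)\cap\gamma=C$, we have $\gamma\in j(C)$.
  Thus $\gamma$ is approachable in $N$ with respect to $j(a)$, and
  $j(a)\restr\gamma=a$ because $j\restr\gamma$ is the identity. If
  $\cf(\gamma)=\omega_1$ in $V[K]$, then a witness has order type
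  $\omega_1$ and all its proper initial segments are in $V$. By Lemma
  \ref{class}(3), $\mbb{T}_S\in\Gamma_{\aleph_2}$.
\end{proof}

This leads to the main result: Theorem \ref{pres}(1) is best possible.

\begin{thm}\label{exact}
  Assume $\MM(\Gamma_\lambda)$, where
  $\lambda=\lambda^{\aleph_1}\geq\aleph_2$. Then
  $\mbb{A}_{\aleph_1,\lambda}$ is a strongly $(\omega_1+1)$-game-closed
  forcing of size $\lambda$, and in its extension the following hold for
  every poset $\QQ$.
  \begin{enumerate}
  \item The forcing axiom for $\QQ$ holds stably if and only if
    $\QQ\in\Gamma_\lambda$.
  \item If there is a Woodin cardinal above $|\QQ|$, then $\MA(\QQ)$ holds
    if and only if some member of $\Gamma_\lambda$ absorbs $\QQ$.
  \end{enumerate}
\end{thm}
\begin{proof}
  By Lemma \ref{A} and Theorem \ref{pres}, the extension satisfies
  $\MM(\Gamma_\lambda)$, $\AP_{\aleph_1}$ and $|\lambda|=\aleph_2$. In
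  particular $\Gamma_\lambda=\Gamma_{\aleph_2}$ there. The implications
  from left to right are Lemma \ref{AP}. Those from right to left follow
  from Lemma \ref{class}(4) and Lemma \ref{pull}(2).
\end{proof}

Part (1) involves no large cardinals. It shows that $\Gamma_\lambda$ is
the largest class in this extension that is closed under restrictions and
under appending ccc posets and whose forcing axiom holds. Part (2) removes
the closure requirement. For $\lambda=\aleph_2$ we get the optimal form of
the consistency of ${\rm BPFA}+\PFA(\GSC)+\AP_{\aleph_1}$ proved in
\cite{K}.

\begin{corollary}
  If $\MM$ is consistent, then so is
  $\BMM+\MM(\Gamma_{\aleph_2})+\AP_{\aleph_1}$. If $\AP_{\aleph_1}$ holds
  and there is a proper class of Woodin cardinals, then every poset $\QQ$
  with $\MA(\QQ)$ is absorbed by a member of $\Gamma_{\aleph_2}$.
\end{corollary}
\begin{proof}
  Force with $\mbb{A}_{\aleph_1,\aleph_2}$ over a model of $\MM$. It has
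  size $\aleph_2$, and it preserves $\BMM$ because it adds no
  $\omega_1$-sequences \cite{K}. The second statement is Lemma
  \ref{AP}(2).
\end{proof}

When $\lambda>\aleph_2$, the forcing in Theorem \ref{exact} collapses
$\lambda$. One might hope for the same description in a model where
$\lambda$ keeps its cardinality. With a Woodin cardinal present this is
impossible.

\begin{prop}
  Assume $\MA({\rm ccc})$ and that there is a Woodin cardinal. Then there
  is a poset whose forcing axiom holds stably but which no member of
  $\Gamma_{\aleph_3}$ absorbs.
\end{prop}
\begin{proof}
  Let $\theta=\omega_4$ and let $S$ be the set of $\aleph_1$-models
  $M\prec\Ht$ with $\cf(M\cap\omega_2)=\omega_1$ and
  $\cf(\sup(M\cap\omega_3))=\omega$. It is well known that $S$ is
  stationary. Indeed, given a Skolemized structure on $\Ht$, take an
  elementary submodel whose intersection with $\omega_3$ is an ordinal of
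  cofinality $\omega$, and let $c$ be countable and cofinal in that
  ordinal. For club many $\gamma<\omega_2$ the hull of $c\cup\gamma$ meets
  $\omega_2$ in $\gamma$, and if $\cf(\gamma)=\omega_1$ this hull is in
  $S$. We claim that $\mbb{T}_S$ works.

  By Lemma \ref{tower}, $\mbb{T}_S$ forces $|\omega_3^V|=\aleph_1$,
  $\cf(\omega_2^V)=\omega_1$ and $\cf(\omega_3^V)=\omega$. These facts
  persist to larger models with the same $\omega_1$, and in such a model
  no approach over $V$ covers $\omega_3^V$. One of length $\omega$ would
  give $\cf(\omega_2^V)=\omega$. One of length $\omega_1$ would place a
  countable cofinal subset of $\omega_3^V$ inside a set of size $\aleph_1$
  from $V$. So no member of $\Gamma_{\aleph_3}$ absorbs $\mbb{T}_S$.

  Now let $D_\xi\;(\xi<\omega_1)$ be dense in $\mbb{S}=(\mbb{T}_S\restr
  q)*\dot\RR$, where $\dot\RR$ is forced to be ccc. Take $K\ni q$ and
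  $j:V\to N$ as in Lemma \ref{tower}. The axiom $\MA({\rm ccc})$ holds in
  $N$ and depends only on the subsets of $\omega_1$, so it holds in
  $V[K]$. Hence $V[K]$ has a filter $L$ on $\dot\RR[K]$ such that $K*L$
  meets every $D_\xi$. Let $F\sub K*L$ be a directed set of size at most
  $\aleph_1$ that still meets them all. Then $j''F$ is in $N$, is
  directed, and meets every term of $j(\langle
  D_\xi:\xi<\omega_1\rangle)$. By elementarity, $V$ has a filter on
  $\mbb{S}$ meeting every $D_\xi$.
\end{proof}

\subsection{Successors of singular cardinals}

Magidor showed that $\MM$ refutes $\AP_{\aleph_\omega}$, and K\"onig
\cite{K} observed that $\MM(\aleph_\omega)+\MM(\GSC)$ does not. Our
arguments tell exactly what a poset has to do for its forcing axiom to
conflict with this principle.

\begin{definition}
  Let $\kappa$ be singular of cofinality $\omega$ and $\mu=\kappa^+$. Then
  $\Delta_\kappa$ is the class of ssp posets forcing the following: if
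  $\cf(\mu)=\omega_1$, then $\mu$ has a cofinal subset each of whose
  bounded parts is contained in a ground model set of size less than
  $\kappa$.
\end{definition}

This class contains every ssp poset for which new countable sets of
ordinals are covered by old countable sets. In particular it contains
$\GSC$ and all proper posets.

\begin{thm}\label{singular}
  Let $\kappa$ be singular of cofinality $\omega$.
  \begin{enumerate}
  \item If $\MM$ holds, then $\mbb{A}_{\kappa,\kappa^+}$ forces
    $\AP_\kappa+\MM(\Delta_\kappa)$.
  \item Assume $\AP_\kappa$. If $\MA(\QQ)$ holds and there is a Woodin
    cardinal above $\kappa$ and $|\QQ|$, then some member of
    $\Delta_\kappa$ absorbs $\QQ$.
  \end{enumerate}
\end{thm}
\begin{proof}
  Write $\mu=\kappa^+$.

  (1) Let $\PP=\mbb{A}_{\kappa,\mu}$ and let $\dot\QQ$ name a member of
  $\Delta_\kappa$. Then $\PP*\dot\QQ$ is ssp. Begin as in the proof of
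  Theorem \ref{transfer}, obtaining $\tau_\zeta$ and $r_\zeta$ in
  $V[G][H]$ with (a) and (b). Note that $G$ is a chain whose heights are
  cofinal in $\mu$. If $\cf(\mu)>\omega_1$ in $V[G][H]$, put $\nu=1$ and
  pick $p_0\in G$ below all $r_\zeta$.

  Otherwise put $\nu=\cf(\mu)\in\{\omega,\omega_1\}$. There is a cofinal
  $A\sub\mu$ whose bounded parts are contained in sets of size less than
  $\kappa$ from $V[G]$, hence from $V$. (For $\nu=\omega$ take any cofinal
  set of order type $\omega$.) If $y\sub\mu$ is in $V$ and $|y|<\kappa$,
  then $|y|^{\aleph_0}<\kappa$ by $\MM$, so densely many conditions list
  all countable subsets of $y$. We can therefore choose recursively an
  increasing cofinal sequence $\beta_i\in A$, sets $y_i\sub\mu$ from $V$
  and conditions $p_i\in G$, for $i<\nu$, such that for all $i<k<\nu$
  \begin{enumerate}
  \item[(c)] $p_k\leq p_i$ and $\beta_i<{\rm ht}(p_i)<\beta_k$,
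  \item[(d)] $\beta_i\in y_k$,
  \item[(e)] every countable subset of $y_i$ in $V$ is a term of
    $a^{p_i}$.
  \end{enumerate}
  In both cases, choose for each $\zeta$ an index $i(\zeta)<\nu$ with
  $p_{i(\zeta)}\leq r_\zeta$.

  Pull all these data, including $\nu$, back to $V$. The listed
  requirements are preserved, since each concerns finitely many terms. By
  Claim \ref{enough} it remains to find a lower bound for the $p_i$ that
  we have obtained. This is trivial if $\nu=1$. Otherwise let
  $\gamma=\sup_i\beta_i=\sup_i{\rm ht}(p_i)<\mu$. A proper initial segment
  $\{\beta_i:i<k\}$ of $\{\beta_i:i<\nu\}$ is now a countable subset of
  $y_k$ lying in $V$, so it is a term of $a^{p_k}$. Thus $\gamma$ is
  approachable with respect to $\bigcup_ia^{p_i}$, and
  $(\bigcup_ia^{p_i},\bigcup_ic^{p_i}\cup\{\gamma\})$ is a lower bound.

  (2) Let $a$ and $C$ witness $\AP_\kappa$, and let
  $\kappa_n\;(n<\omega)$ be infinite cardinals increasing to $\kappa$. We
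  use a standard device of Shelah (see \cite{Eis}). By recursion on
  $\beta<\mu$, write $\beta$ as an increasing union of sets $y_{\beta,n}$
  of size at most $\kappa_n$, closed in the following sense. If $\alpha\in
  y_{\beta,n}$, then $y_{\alpha,n}\sub y_{\beta,n}$, and if in addition
  $|a_\alpha|\leq\kappa_n$, then $a_\alpha\cap\beta\sub y_{\beta,n}$.

  Take $S$, $K$ and $j$ as in the proof of Lemma \ref{AP}(2), with
  $\theta>\mu$. As before, $\mbb{T}_S$ is ssp and absorbs $\QQ$. Suppose
  $\cf(\mu)=\omega_1$ in $V[K]$. The ordinal $\gamma=\sup j''\mu$ has
  cofinality $\omega_1$ in $N$, so it is below $j(\mu)$ and belongs to
  $j(C)$. Let $B\in N$ witness that it is approachable with respect to
  $j(a)$. The order type of $B$ has cofinality $\omega_1$, so it is less
  than $j(\kappa)$, and we fix $m$ with $|B|^N\leq j(\kappa_m)$.

  In $V[K]$ choose an increasing sequence $\alpha_i\;(i<\omega_1)$ cofinal
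  in $\mu$, together with $\beta_i\in B$ and $\eta_i$, such that
  $$j(\alpha_i)<\beta_i<j(\alpha_{i+1}),\qquad\eta_i<j(\alpha_{i+1}),
  \qquad j(a)_{\eta_i}=B\cap j(\alpha_i).$$
  There are $n\geq m$ and an uncountable $I\sub\omega_1$ such that
  $j(\alpha_i)\in j(y)_{\beta_i,n}$ and $\eta_i\in
  j(y)_{j(\alpha_{i+1}),n}$ for all $i\in I$. For $i<k$ in $I$ the two
  closure properties give
  $$\beta_i\in j(a)_{\eta_k}\sub j(y)_{j(\alpha_{k+1}),n}\quad\mbox{and
    then}\quad j(\alpha_i)\in j(y)_{j(\alpha_{k+1}),n}.$$
  By elementarity $\alpha_i\in y_{\alpha_{k+1},n}$. So the set
  $\{\alpha_i:i\in I\}$ shows that $\mbb{T}_S\in\Delta_\kappa$.
\end{proof}

\section{Kurepa-trees}\label{sec:Kurepa}

It remains to see that the bound on $|\PP|$ in Theorem \ref{pres}(1) is
sharp, and that our axioms go beyond the fragment known before. A {\em
  $\lambda$-Kurepa-tree} has height $\lambda$, levels of size less than
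$\lambda$, and at least $\lambda^+$ cofinal branches. Following
\cite{KY12}, a tree is {\em $\omega_1$-regressive} if on each level of
cofinality $\omega$ there is a function $f$ with $f(x)<_Tx$ such that for
distinct $x,y$ one of $f(x),f(y)$ lies strictly above the meet of $x$ and
$y$.

K\"onig and Yoshinobu proved that $\MM$ excludes $\omega_1$-regressive
Kurepa-trees. We need the following three statements, which are
established in Sections 3, 6 and 7 of \cite{KY12}, respectively (numbered
as in the arXiv version). The last two are the two steps of their proof of
that result.

\begin{thm}\label{KY}
  Let $\lambda\geq\aleph_2$ be regular.
  \begin{enumerate}
  \item If $2^{<\lambda}=\lambda$, there is a $\lambda$-closed,
    $\lambda^+$-cc forcing $\mathcal{K}^\lambda$ that adds an
    $\omega_1$-regressive $\lambda$-Kurepa-tree.
  \item If there is an $\omega_1$-regressive $\omega_2$-Kurepa-tree, then
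    the forcing axiom fails for an ssp poset that consists of Namba
    forcing followed by shooting a club through a subset of $\omega_1$.
  \item If $\lambda^{\aleph_1}=\lambda$ and there is an
    $\omega_1$-regressive $\lambda$-Kurepa-tree, then some
    $\omega_2$-directed-closed forcing makes $|\lambda|=\aleph_2$ and adds
    an $\omega_1$-regressive $\omega_2$-Kurepa-tree.\hfill\qed
  \end{enumerate}
\end{thm}

A condition of $\mathcal{K}^\lambda$ is a tree of size less than $\lambda$
with an injection of its top level into $\lambda^+$. So we may take
$|\mathcal{K}^\lambda|=(\lambda^+)^{<\lambda}=\lambda^+$.

\begin{thm}\label{sharp}
  Assume $\MM$, and let $\lambda\geq\aleph_2$ be regular with
  $2^{<\lambda}=\lambda$. Then $\mathcal{K}^\lambda$ is a
  cardinal-preserving, strongly $(\omega_1+1)$-game-closed forcing of size
  $\lambda^+$, and it forces
  $$\BMM+\PFA+\MM(\Gamma_{\lambda^+})+\neg\MM(\Gamma_\lambda).$$
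\end{thm}
\begin{proof}
  The forcing is $\omega_2$-closed. So it is strongly
  $(\omega_1+1)$-game-closed and preserves $\BMM$ and $\PFA$
  \cite{K,KY04}. Theorem \ref{pres} gives $\MM(\Gamma_{\lambda^+})$.
  Suppose $\MM(\Gamma_\lambda)$ held in the extension, where we still have
  $\lambda^{\aleph_1}=\lambda$. Force further as in Theorem \ref{KY}(3).
  By Lemma \ref{directed} we reach a model of $\MM(\Gamma_\lambda)$ with
  an $\omega_1$-regressive $\omega_2$-Kurepa-tree, and
  $\Gamma_\lambda=\Gamma_{\aleph_2}$ in this model. The poset of Theorem
  \ref{KY}(2) makes $\cf(\omega_2^V)=\omega$, so it belongs to
  $\Gamma_{\aleph_2}$ by Lemma \ref{class}(3). This is a contradiction.
\end{proof}

For any regular $\lambda\geq\aleph_2$, the assumption
$2^{<\lambda}=\lambda$ can be arranged by adding a Cohen subset of
$\lambda$, which preserves $\MM$ and the cardinals up to $\lambda$. Hence
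the hierarchy $\MM(\Gamma_\lambda)$ is strict at every regular
$\lambda\geq\aleph_2$, and none of its members follows from
$\BMM+\PFA+\MM(\GSC)$. In the chart below, $V\models\MM$ and $\PP$ is
strongly $(\omega_1+1)$-game-closed.

\medskip
\begin{center}
\begin{tabular}{l|l|l}
  $\PP$ & in $V^\PP$ & Theorem\\\hline
  of any size & $\MM(\Gamma_\infty)$ holds & \ref{pres}\\
  of size $\leq\lambda$ & $\MM(\Gamma_\lambda)$ holds & \ref{pres}\\
  $\mbb{A}_{\aleph_1,\lambda}$, of size $\lambda$ & $\Gamma_\lambda$ is
  the exact class & \ref{exact}\\
  $\mathcal{K}^\lambda$, of size $\lambda^+$ & $\MM(\Gamma_\lambda)$ fails
  & \ref{sharp}
\end{tabular}
\end{center}
\medskip

Two points are left open.

\begin{question}
  Can the Woodin cardinal be dropped from Theorem \ref{exact}(2) and
  Theorem \ref{singular}(2)? Is $\MM(\Gamma_\infty)$, like each
  $\MM(\Gamma_\lambda)$, unprovable from $\BMM+\MM(\GSC)$?
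\end{question}

\end{document}
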